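\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lie}{\pounds}
\newcommand{\tl}[1]{\langle #1\rangle}
\newenvironment{result}[1]{\begin{quote}\textbf{Result #1.}\ \itshape}{\end{quote}}

\title{Convergent Gauge Invariant Cosmological Perturbation Theory\\[4pt]
\large Einstein Equations of Arbitrary Order and the Divergence of the Poisson Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from the second-order gauge invariant cosmological perturbation theory of [K.~Nakamura, Prog.\ Theor.\ Phys.\ {\bf 117} (2007), 17], we construct a theory of arbitrary order whose perturbation series converges. The background has compact spatial sections of any curvature and contains a perfect fluid or a scalar field. We show that the direct continuation of Nakamura's variables, which are those of the Poisson gauge, can have zero radius of convergence even for an analytic family of exact solutions. In one example the first-order perturbation is the growing mode of the $\Lambda$CDM model. We remove this divergence by replacing one defining condition with a condition on the shear. In the case treated by Nakamura, the new variables agree with his through second order. We derive the Einstein equations of any order, including all mode couplings and the zero modes. We then prove that, for analytic initial data, their solutions converge to exact solutions on every compact time interval.
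\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Gauge invariant linear perturbation theory \cite{Bardeen,KSMFB} is the standard link between models of the early universe and observations. To assess its accuracy one computes corrections of higher order. Nakamura \cite{KN2007} did this at second order. He defined gauge invariant variables which extend the Bardeen potentials, and he derived the second-order Einstein equations for a perfect fluid and for a scalar field. We refer to that paper as KN2007. It neglects the first-order vector and tensor modes, and it excludes the {\it zero modes}, i.e., the kernels of the elliptic operators used to define the variables.

The theory has since been extended in several directions. Nakamura included the first-order vector and tensor modes \cite{KN2009} and proposed a recursive definition of the variables at any order \cite{KN2014}. His review \cite{KN2019} still lists the zero modes and the general order as incompletely treated. Gauge invariant variables of all orders were constructed from field-dependent coordinates by Dittrich and Tambornino \cite{DT}, by Brunetti et al.\ \cite{BFHPR}, and by Fr\"ob and Lima \cite{FL}. Exact nonlinear equations, which can be expanded to any order, were given by Hwang and Noh and by Gong et al.\ \cite{Gong}. These works tell us how to write down each term of the series. To our knowledge, they leave open whether the series which begins with the Bardeen potentials has a sum.

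In this paper we answer this question for compact spatial sections. The answer depends on how the variables are continued beyond second order.
\begin{enumerate}
\item We define gauge invariant variables of all orders, including the zero modes, which reduce to those of KN2007 in the case treated there. Their series converges whenever the perturbation is analytic in at least one gauge (Result~1).
\item We derive the Einstein equations of any order for these variables. For analytic initial data, we prove that their solutions sum to exact solutions of the nonlinear equations (Result~2).
\item The recursion of Refs.~\cite{KN2007,KN2014}, which gives the Poisson gauge, has neither convergence property. We exhibit analytic families of exact solutions for which the power spectrum of its curvature potential has zero radius of convergence (Result~3).
\end{enumerate}

The paper is arranged in the following way. In \S\ref{sec:framework} we set up the general framework, and in \S\ref{sec:background} we describe the background. The variables are defined in \S\ref{sec:variables}, where Result~1 is proved. The $n$th-order Einstein equations are derived in \S\ref{sec:einstein}. Results~2 and 3 are proved in \S\ref{sec:convergence} and \S\ref{sec:divergence}. In \S\ref{sec:summary} we summarize, compare with earlier works, and state the limitations. A version of the implicit function theorem is proved in the Appendix. We set $c=1$ and write $G$ for Newton's constant.

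%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General framework for perturbations of arbitrary order}
\label{sec:framework}

This section contains the formal part of the theory. It is a form of the constructions in Refs.~\cite{KN2014,BFHPR}, arranged so that Killing fields are allowed.

\subsection{Perturbation series and gauge transformations}

Let $Q$ stand for the metric and the matter fields. The background manifold is ${\cal M}_0=I\times\Sigma$, where $I$ is an open interval and $\Sigma$ is compact, connected and without boundary. A {\it perturbation series} is a formal series
\begin{equation}
 \bar Q=Q_0+\sum_{n\ge1}\frac{\lambda^n}{n!}\,Q_n
\end{equation}
with smooth coefficients on ${\cal M}_0$. We call it {\it analytic} if it is the Taylor series in $\lambda$ of a field which is real analytic on a neighborhood of $\{0\}\times{\cal M}_0$ in $\mathbb R\times{\cal M}_0$. In that case, for each compact $J\subset I$ there is $\lambda_J>0$ such that the series and all its derivatives converge uniformly on $J\times\Sigma$ for $|\lambda|\le\lambda_J$. If an analytic series solves the field equations order by order, its sum is an exact solution.

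A {\it gauge transformation} is an operator $\exp\Lie_\xi$, where $\xi=\sum_{n\ge1}\lambda^n\xi_n$ is a formal series of vector fields. These operators form a group by the Baker--Campbell--Hausdorff formula. The Taylor series of the pull-back by any smooth family of diffeomorphisms starting at the identity belongs to this group \cite{Bruni}.

\subsection{Gauge invariant variables}
\label{sec:formal}

Let $C[\bar g]=0$ be a set of conditions on the metric which the background metric $g$ satisfies, and let $C^{(1)}$ be the linearization of $C$. Let $\cK$ be a Lie algebra of Killing fields of $g$. We suppose the following.
\begin{itemize}
\item[(A1)] The map $X\mapsto C^{(1)}[\Lie_Xg]$ is onto the linear space in which $C$ takes its values, and its kernel is $\cK$.
\item[(A2)] $C$ is covariant under the isometries generated by $\cK$.
\end{itemize}

Suppose that $C[\bar g]=\lambda^nc_n/n!+O(\lambda^{n+1})$. By (A1) we can solve $C^{(1)}[\Lie_{X_n}g]=c_n$, and then $\exp(-\lambda^n\Lie_{X_n}/n!)$ removes the term $c_n$. Doing this for $n=1,2,\dots$, we obtain a series
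\begin{equation}
 \cQ:=\cdots e^{-\lambda^3\Lie_{X_3}/3!}\,e^{-\lambda^2\Lie_{X_2}/2}\,e^{-\lambda\Lie_{X_1}}\bar Q
 \label{eq:Qdef}
\end{equation}
whose metric satisfies $C=0$ to all orders. Its first coefficients are
\begin{equation}
 \cQ_1=Q_1-\Lie_{X_1}Q_0,\qquad
 \cQ_2=Q_2-2\Lie_{X_1}Q_1-(\Lie_{X_2}-\Lie_{X_1}^2)Q_0,
\end{equation}
which are the defining formulae of KN2007.

To see that $\cQ$ is gauge invariant, suppose that $\cQ$ and $\cQ^*=\exp(\Lie_\xi)\cQ$ both satisfy $C=0$. If $\lambda^n\xi_n$ is the lowest term of $\xi$, then $C^{(1)}[\Lie_{\xi_n}g]=0$, and so $\xi_n\in\cK$. By (A2), the series $\exp(-\lambda^n\Lie_{\xi_n})\cQ^*$ again satisfies $C=0$, and it is related to $\cQ$ by a generator of higher order. By induction, $\cQ^*=\exp(\Lie_\zeta)\cQ$ with all coefficients of $\zeta$ in $\cK$. We call such a transformation a {\it rigid motion}.

Thus two perturbation series are gauge equivalent if and only if their variables $\cQ$ agree up to a rigid motion. If $\cK=0$, each $\cQ_n$ is strictly gauge invariant. In general, every functional of $\cQ$ which is invariant under the isometries, such as a power spectrum, is strictly gauge invariant. With induction on the total degree, the same argument applies to series in two parameters. It also applies to such series truncated in one of the parameters.

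%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosmological background spacetime}
\label{sec:background}

The background metric is
\begin{equation}
 g=a^2(\eta)\left(-d\eta^2+\gamma_{ij}dx^idx^j\right),
\end{equation}
where $\gamma_{ij}$ has constant curvature $K$ of any sign. A prime denotes $\partial_\eta$, and $\cH:=a'/a$. We consider two kinds of matter. The first is a perfect fluid with an analytic equation of state $p(\epsilon,S)$, with $0<c_s^2:=\partial p/\partial\epsilon\le1$, and with the entropy $S$ constant along the flow. The second is a scalar field $\varphi$ with an analytic potential $V$. A cosmological constant can be included in either case. The background solves analytic ordinary differential equations and is therefore analytic. It satisfies
\begin{equation}
 \beta:=\cH^2+K-\cH'=4\pi Ga^2(\epsilon+p),\qquad \epsilon'=-3\cH(\epsilon+p),
 \label{eq:bg}
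\end{equation}
where $\epsilon+p=\varphi'^2/a^2$ for the scalar field. We assume that
\begin{equation}
 \beta>0,\qquad \beta\neq K\qquad\text{on } I.
 \label{eq:assume}
\end{equation}
The second condition says that the Hubble rate $\cH/a$ has a nonzero derivative. For $K\le0$ it follows from the first.

Let $D_i$ and $\Delta$ be the covariant derivative and the Laplacian of $\gamma_{ij}$. Spatial indices are moved with $\gamma_{ij}$. We write $t_{\tl{ij}}$ for the symmetric $\gamma$-traceless part of $t_{ij}$. The superscripts $T$ and $TT$ denote the transverse and the transverse traceless parts in the usual orthogonal decompositions \cite{York}. For a function $f$ and a transverse vector $w_i$, we have
\begin{equation}
 D^jD_{\langle i}D_{j\rangle}f=\tfrac23D_i(\Delta+3K)f,\qquad
 2D^jD_{(i}w_{j)}=(\Delta+2K)w_i,\qquad D^i\Delta w_i=0.
 \label{eq:ident}
\end{equation}

The scalar zero modes form the space $\cZ:=\ker\Delta(\Delta+3K)$. It is the sum of the constants and a space $\cZ_1$ of functions with zero mean and $\Delta=-3K$. The latter is trivial unless $K>0$. The vector zero modes form the kernel of $\Delta+2K$. This kernel contains no gradients, because $(\Delta+2K)D_if=D_i(\Delta+4K)f$, and for $K>0$ the eigenvalues of $\Delta$ have the form $-l(l+2)K$. By (\ref{eq:ident}) and an integration by parts, it is therefore the algebra $\cK$ of Killing fields of $\gamma_{ij}$.

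We write $P_0$, $P_1$, $P_\cZ=P_0+P_1$ and $P_\cK$ for the orthogonal projectors onto the constants, $\cZ_1$, $\cZ$ and $\cK$. Green operators such as $\Delta^{-1}$ are defined to vanish on the corresponding kernels.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauge invariant variables of cosmological perturbations}
\label{sec:variables}

\subsection{Metric perturbations of arbitrary order}
\label{sec:conditions}

For a metric $\bar g$, let $q_{ij}$ be the induced metric of a slice $\eta=\text{const}$. Let $\theta$ and $\sigma_{ij}$ be the expansion and the shear of its future unit normal, so that the extrinsic curvature is $\sigma_{ij}+\theta q_{ij}/3$. We take $C=(C_0,C_i,C_\cK)$ with
\begin{align}
 C_0&:=D^iD^j\sigma_{\tl{ij}}+P_\cZ\left(\theta-3\cH/a\right), \label{eq:C0}\\
 C_i&:=D^jq_{\tl{ij}}+D_iP_1(\gamma^{jk}q_{jk}), \label{eq:Ci}\\
 C_\cK&:=P_\cK\,\bar g_{\eta i}. \label{eq:CK}
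\end{align}
By (\ref{eq:ident}), $D_{\langle i}D_{j\rangle}f=0$ for $f\in\cZ$. Hence the two terms of $C_0$ are orthogonal, and so are the two terms of $C_i$. When $C=0$, each term therefore vanishes separately. At each time, $C_0$ takes values in the functions on $\Sigma$, $C_i$ in the vector fields orthogonal to $\cK$, and $C_\cK$ in $\cK$.

Property (A2) is evident, and we now check (A1). Let $X=(X^\eta,X^i)$ and $X_i:=\gamma_{ij}X^j$. The perturbation $\Lie_Xg$ gives
\begin{equation}
\begin{aligned}
 \delta q_{ij}&=2a^2\left(D_{(i}X_{j)}+\cH X^\eta\gamma_{ij}\right),&
 \delta g_{\eta i}&=a^2\left(X_i'-D_iX^\eta\right),\\
 \delta\sigma_{ij}&=aD_{\langle i}D_{j\rangle}X^\eta,&
 \delta\theta&=a^{-1}(\Delta+3K-3\beta)X^\eta .
\end{aligned}
\label{eq:linX}
\end{equation}
Writing $X_i=D_if+w_i$ with $w_i$ transverse, we obtain
\begin{align}
 C_0^{(1)}&=\frac{2a}{3}\Delta(\Delta+3K)X^\eta+\frac3a\left\{(K-\beta)P_0-\beta P_1\right\}X^\eta,
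 \label{eq:L0}\\
 C_i^{(1)}&=2a^2\left\{D_i\left[\tfrac23(\Delta+3K)-3KP_1\right]f+\tfrac12(\Delta+2K)w_i+3\cH D_iP_1X^\eta\right\},
 \label{eq:Li}\\
 C_\cK^{(1)}&=a^2(P_\cK X_i)'.
 \label{eq:LK}
\end{align}
By (\ref{eq:assume}), the operator (\ref{eq:L0}) is invertible, and it determines $X^\eta$. Then (\ref{eq:Li}) determines $(1-P_\cK)X_i$. Finally, (\ref{eq:LK}) determines $P_\cK X_i$ up to a time-independent Killing field. The equations are solvable for any right-hand sides in the stated spaces, which proves (A1).

The metric part of the gauge invariant series (\ref{eq:Qdef}) thus has the form
\begin{equation}
 a^2\left[-(1+2\Phi)d\eta^2+2(D_iB+\nu_i)d\eta\,dx^i+\left\{(1-2\Psi)\gamma_{ij}+\chi_{ij}\right\}dx^idx^j\right].
 \label{eq:metric}
\end{equation}
Here $\nu_i$ is transverse, $\chi_{ij}$ is transverse traceless, and $P_0B=P_1\Psi=P_\cK\nu_i=0$. Each variable is a series, for example $\Phi=\sum_{n\ge1}\lambda^n\Phi_n/n!$. The linear parts of the shear and of the expansion of this metric are
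\begin{equation}
 \delta\sigma_{ij}=a\left(\tfrac12\chi_{ij}'-D_{\langle i}D_{j\rangle}B-D_{(i}\nu_{j)}\right),\qquad
 \delta\theta=-\frac3a\left(\Psi'+\cH\Phi+\tfrac13\Delta B\right).
 \label{eq:linshear}
\end{equation}

For any functional $F$ of the fields, we define
\begin{equation}
 [F]_n:=\left.\frac{d^n}{d\lambda^n}F\Big[Q_0+\sum_{j=1}^{n-1}\frac{\lambda^j}{j!}\cQ_j\Big]\right|_{\lambda=0}.
\end{equation}
This is a polynomial in the variables of order less than $n$ and their derivatives, and $[F]_1=0$. The $n$th-order perturbation of $F$ is the linear part of $F$ applied to $\cQ_n$, plus $[F]_n$. The condition $C_0=0$ then reads
\begin{align}
 \tfrac23a\,\Delta(\Delta+3K)B_n&=D^iD^j[\sigma_{\tl{ij}}]_n,
 \label{eq:Bn}\\
 P_\cZ\left(\Psi_n'+\cH\Phi_n+\tfrac13\Delta B_n\right)&=\tfrac13a\,P_\cZ[\theta]_n=:m_n .
 \label{eq:mn}
\end{align}
Apart from its zero modes, $B_n$ is therefore fixed by the lower orders.

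\subsection{Relation to the variables of KN2007}
\label{sec:poisson}

The variables of Refs.~\cite{KN2007,KN2014} have the form (\ref{eq:metric}) with $B=0$, the zero modes being discarded. To complete their definition, we treat the zero modes as above and replace only the first term of (\ref{eq:C0}):
\begin{equation}
 D^iD^j\sigma_{\tl{ij}}\ \longrightarrow\ (1-P_\cZ)D^i\bar g_{\eta i}.
 \label{eq:poisson}
\end{equation}
Property (A1) still holds, since by (\ref{eq:linX}) we can solve successively for $P_\cZ X^\eta$, $X_i$ and $(1-P_\cZ)X^\eta$. We call the resulting variables the {\it Poisson variables}, and we call those of \S\ref{sec:conditions} the {\it shear variables}.

Equation (\ref{eq:Bn}) gives $(1-P_\cZ)B_1=0$, so the two sets of variables agree at first order. In the case treated in KN2007, the first-order metric perturbation contains only $\Phi_1$ and $\Psi_1$. The metric truncated after first order then has zero shift, and its spatial part is conformal to $\gamma_{ij}$. Its shear vanishes exactly. Hence $[\sigma_{\tl{ij}}]_2=0$, and the two sets of variables agree at second order as well.

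\subsection{Analyticity of the shear variables}
\label{sec:kinematic}

The conditions $C_0=C_i=0$ involve only the geometry of a single slice. We now use this to solve them exactly, one slice at a time.

Let $\bar Q$ be analytic. For a function $X^\eta$ and a vector field $X^i$ on $\Sigma$, consider the embedding
\begin{equation}
 \Sigma\ni x\mapsto\left(\eta+X^\eta(x),\ \exp_xX(x)\right),
 \label{eq:embed}
\end{equation}
where $\exp$ is the exponential map of $\gamma_{ij}$. Let $q_{ij}$, $\sigma_{ij}$ and $\theta$ be induced on $\Sigma$ by $\bar g(\lambda)$. For small $\lambda$ and $X$, they are analytic functions of $\lambda$, $\eta$, $x$, $X$ and the derivatives of $X$. The metric $q_{ij}$ contains first derivatives, while $\sigma_{ij}$ and $\theta$ contain second derivatives. With $\cH/a$ evaluated at the label $\eta$, we obtain a map between H\"older spaces,
\begin{equation}
 F(\lambda,\eta;\,\cdot\,):\ C^{4,\alpha}\times C^{4,\alpha}\to C^{0,\alpha}\times C^{2,\alpha},\qquad
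 (X^\eta,X^i)\mapsto(C_0,\ C_i+P_\cK X_i),
\end{equation}
defined near $X=0$. We have $F(0,\eta;0)=0$.

The derivative of $F$ at this point is given by (\ref{eq:L0}) and by (\ref{eq:Li}) with $P_\cK X_i$ added. It is triangular. Up to operators of finite rank, its diagonal entries are multiples of the elliptic operators $\Delta(\Delta+3K)$ and $X_i\mapsto D^jD_{\langle i}X_{j\rangle}$. Both entries are self-adjoint and injective, and hence invertible by Schauder theory. By the lemma in the Appendix, $F=0$ has a unique small solution $X(\lambda,\eta,x)$ near each point $(0,\eta)$, and this solution is analytic. By uniqueness, the local solutions agree on overlaps and vanish at $\lambda=0$. Thus (\ref{eq:embed}) defines an analytic family of spacetime maps which starts at the identity. After pulling back by it, we have $C_0=C_i=0$.

It remains to impose $C_\cK=0$. In terms of the pulled-back metric, define $\tilde k(\lambda,\eta)\in\cK$ by
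\begin{equation}
 \int_\Sigma\left(\bar g_{\eta i}+q_{ij}\tilde k^j\right)k^i\,\sqrt\gamma\,d^3x=0\qquad\text{for all }k\in\cK.
 \label{eq:ktilde}
\end{equation}
This finite linear system has a positive definite matrix, so $\tilde k$ is analytic, and $\tilde k(0,\eta)=0$. Fix $\eta_0\in I$, and let $r(\lambda,\eta)$ be the flow of $\tilde k$ in $\eta$ with $r(\lambda,\eta_0)=\mathrm{id}$. It is an analytic family of isometries of $\gamma_{ij}$. The pull-back by $(\eta,x)\mapsto(\eta,r(x))$ replaces $q_{ij}$, $\sigma_{ij}$ and $\theta$ by their images under $r^*$, so it preserves $C_0=C_i=0$. It replaces $\bar g_{\eta i}$ by $r^*(\bar g_{\eta i}+q_{ij}\tilde k^j)$, so $C_\cK=0$ by (\ref{eq:ktilde}).

We have obtained an analytic series which is gauge equivalent to $\bar Q$ and satisfies $C=0$. By \S\ref{sec:formal}, it equals $\cQ$ up to a rigid motion. Conversely, $\cQ$ is itself gauge equivalent to $\bar Q$. We have thus proved the following statement, without using the field equations.

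\begin{result}{1}
On an analytic background satisfying (\ref{eq:assume}), a perturbation series is analytic in some gauge if and only if its shear variables are analytic, up to a rigid motion.
\end{result}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Einstein equations of arbitrary order}
\label{sec:einstein}

In \S\ref{sec:components}--\S\ref{sec:zero} we fix the order $n$ and omit the index $n$ from the variables.

\subsection{Components of the equations}
\label{sec:components}

For the perfect fluid, the independent matter fields are $\bar\epsilon$, $\bar S$ and the spatial components $\bar u_i$ of the four-velocity. We denote their gauge invariant perturbations by $\cE$, $\cS$ and $a(D_iv+\cV_i)$, where $P_0v=0$ and $\cV_i$ is transverse. We put $\cP:=c_s^2\cE+(\partial p/\partial S)\cS$. The entropy obeys
\begin{equation}
 \cS'=-a\,[\bar u^a\nabla_a\bar S]_n .
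 \label{eq:entropy}
\end{equation}

For the scalar field, we denote the gauge invariant perturbation by $\phi$, and we put
\begin{equation}
 \cE:=\frac{\varphi'}{a^2}(\phi'-\varphi'\Phi)+V_\varphi\phi,\qquad
 \cP:=\cE-2V_\varphi\phi,\qquad v:=-\frac{\phi}{\varphi'},\qquad \cV_i:=0,\qquad c_s^2:=1,
 \label{eq:scalardef}
\end{equation}
where $V_\varphi=dV/d\varphi$. In both cases,
\begin{equation}
 4\pi Ga^2(\cP-c_s^2\cE)=b\beta v+N .
 \label{eq:eos}
\end{equation}
For the fluid, $b=0$ and $N=4\pi Ga^2(\partial p/\partial S)\cS$. For the scalar field, $b=2a^2V_\varphi/\varphi'$ and $N=0$.

Let $E_a{}^b:=\bar G_a{}^b-8\pi G\bar T_a{}^b$. All couplings among the lower-order modes, of whatever type, are contained in
\begin{equation}
 \Gamma_0:=\tfrac12a^2[E_\eta{}^\eta]_n,\qquad \Gamma_i:=a^2[E_i{}^\eta]_n,\qquad \Gamma_i{}^j:=-a^2[E_i{}^j]_n .
\end{equation}
Since $E_a{}^b$ vanishes on the background, its linear part is unchanged if we add $\Lie_{B\partial_\eta}Q_0$ to $\cQ_n$. This removes $B$ from the metric and replaces the scalar variables by
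\begin{equation}
 \hat\Phi=\Phi+B'+\cH B,\quad \hat\Psi=\Psi-\cH B,\quad \hat\cE=\cE+\epsilon'B,\quad \hat\cP=\cP+p'B,\quad \hat v=v-B .
 \label{eq:hat}
\end{equation}
These also satisfy (\ref{eq:eos}). We can now use the standard linearized Einstein tensor for $B=0$, given in \S5 of KN2007. The $n$th-order Einstein equations are
\begin{align}
 (\Delta+3K)\hat\Psi-3\cH(\hat\Psi'+\cH\hat\Phi)-4\pi Ga^2\hat\cE&=\Gamma_0,
 \label{eq:E1}\\
 2D_i(\hat\Psi'+\cH\hat\Phi+\beta\hat v)-\tfrac12(\Delta+2K)\nu_i+2\beta\cV_i&=\Gamma_i,
 \label{eq:E2}\\
 (\partial_\eta+2\cH)(\hat\Psi'+\cH\hat\Phi)-\beta\hat\Phi-\tfrac13(\Delta+3K)(\hat\Psi-\hat\Phi)-4\pi Ga^2\hat\cP&=\tfrac16\Gamma_k{}^k,
 \label{eq:E3}\\
 D_{\langle i}D_{j\rangle}(\hat\Psi-\hat\Phi)-a^{-2}\left(a^2D_{(i}\nu_{j)}\right)'
 +\tfrac12\left(\partial_\eta^2+2\cH\partial_\eta+2K-\Delta\right)\chi_{ij}&=\Gamma_{\tl{ij}}.
 \label{eq:E4}
\end{align}
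The other components follow from the symmetry of $E_{ab}$ once the lower-order equations hold.

\subsection{Scalar, vector and tensor modes}

Put $M:=\Delta^{-1}D^i\Gamma_i$. For the scalar modes orthogonal to $\cZ$, the double divergence of (\ref{eq:E4}) and the divergence of (\ref{eq:E2}) give
\begin{equation}
 \hat\Psi-\hat\Phi=\Pi:=\tfrac32(\Delta+3K)^{-1}\Delta^{-1}D^iD^j\Gamma_{\tl{ij}},\qquad
 \beta\hat v=\tfrac12M-\hat\Psi'-\cH\hat\Phi .
 \label{eq:Pi}
\end{equation}
We subtract $c_s^2$ times (\ref{eq:E1}) from (\ref{eq:E3}) and use (\ref{eq:eos}) and (\ref{eq:Pi}). With $\omega:=3c_s^2\cH+b$, we obtain the master equation for these modes,
\begin{multline}
 \left\{\partial_\eta^2+(3\cH+\omega)\partial_\eta-c_s^2(\Delta+3K)+2\cH'+\cH^2-K+\omega\cH\right\}\hat\Psi\\
 =\tfrac16\Gamma_k{}^k-c_s^2\Gamma_0+N+\tfrac12bM
 +\left(\cH\partial_\eta+2\cH'+\cH^2+\omega\cH+\tfrac13\Delta\right)\Pi .
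 \label{eq:master}
\end{multline}
For the scalar field, the background Klein--Gordon equation gives $\omega=-\cH-2\varphi''/\varphi'$. For both kinds of matter, the operator on the left is the usual one of the linear theory \cite{KSMFB}.

The vector and tensor parts of (\ref{eq:E2}) and (\ref{eq:E4}) are
\begin{align}
 (a^2\nu_i)'&=-2a^2(\Delta+2K)^{-1}\left(D^j\Gamma_{\tl{ij}}\right)^T,
 \label{eq:vec1}\\
 2\beta\cV_i&=\tfrac12(\Delta+2K)\nu_i+\Gamma_i^T,
 \label{eq:vec2}\\
 \left(\partial_\eta^2+2\cH\partial_\eta+2K-\Delta\right)\chi_{ij}&=2\Gamma^{TT}_{ij}.
 \label{eq:tensor}
\end{align}
These include the vector zero modes and, for $K=0$, the homogeneous tensor modes. For the fluid, the Killing part of (\ref{eq:vec2}) determines $P_\cK\cV_i$. For the scalar field, it is the condition $P_\cK\Gamma_i=0$ on the lower orders.

\subsection{Scalar zero modes}
\label{sec:zero}

In this subsection all scalars are projected onto $\cZ$. Then $\Psi$ is constant in space and $B\in\cZ_1$. Equations (\ref{eq:mn}) and (\ref{eq:hat}) give $\hat\Psi'+\cH\hat\Phi=m+\beta B$. From (\ref{eq:bg}) we have $4\pi Ga^2\epsilon'=-3\cH\beta$ and $4\pi Ga^2p'=\beta'+\cH\beta$. With these relations, $B$ cancels from (\ref{eq:E1})--(\ref{eq:E3}), and we find
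\begin{align}
 4\pi Ga^2\cE&=3K\Psi-3\cH m-\Gamma_0,\qquad\qquad \beta P_1v=P_1\left(\tfrac12M-m\right),
 \label{eq:Z1}\\
 (\beta-KP_0)\Phi&=m'+2\cH m-K\Psi-4\pi Ga^2\cP-\tfrac16\Gamma_k{}^k .
 \label{eq:Z2}
\end{align}
The operator $\beta-KP_0$ is invertible by (\ref{eq:assume}).

On $\cZ_1$, these equations and (\ref{eq:eos}) give $\cE$, $v$ and $\Phi$ algebraically, and (\ref{eq:mn}) gives $KB=\cH\Phi-m$. On the constants, they express $\cE$ and $\Phi$ in terms of $\Psi$ and of $\cS$ or $\phi$. What remains is a linear system of first-order ordinary differential equations. It consists of $\Psi'=m-\cH\Phi$ together with either (\ref{eq:entropy}) or the first equation of (\ref{eq:scalardef}).

\subsection{Free data and uniqueness}
\label{sec:unique}

By the {\it free data} we mean the following series on the slice $\eta=\eta_0$, each of which vanishes at $\lambda=0$:
\begin{equation}
 \Psi,\qquad \vartheta:=\theta-3\cH/a,\qquad \chi_{ij},\qquad \sigma^{TT}_{ij},\qquad
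 \begin{cases}\cS,\ (1-P_\cK)\cV_i&\text{(perfect fluid)},\\ P_0\phi&\text{(scalar field)}.\end{cases}
 \label{eq:free}
\end{equation}
They are restricted only by $P_1\Psi=P_\cZ\vartheta=0$ and by the stated transversality, trace and projection conditions.

There is at most one solution with given free data. To see this, suppose that two solutions first differ at order $n$. Their difference at that order solves the above equations with $m$, all the $\Gamma$'s and the right-hand sides of (\ref{eq:Bn}) and (\ref{eq:entropy}) equal to zero, and it has zero free data. Hence $\cS=0$, $\Pi=0$ and $(1-P_\cZ)B=0$.

By (\ref{eq:linshear}), both $(1-P_\cZ)\Psi$ and $\chi_{ij}$ vanish at $\eta_0$ together with their first time derivatives. Expanding (\ref{eq:master}) and (\ref{eq:tensor}) in eigenmodes of $\Delta$, we see that they vanish at all times. The other scalars orthogonal to $\cZ$ then vanish by (\ref{eq:Pi}) and (\ref{eq:E1}). Equation (\ref{eq:vec2}) gives $\nu_i=0$ at $\eta_0$, and then (\ref{eq:vec1}) and (\ref{eq:vec2}) give $\nu_i=\cV_i=0$ at all times. The scalar zero modes vanish by \S\ref{sec:zero}. Thus the two solutions coincide.

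%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the perturbation series}
\label{sec:convergence}

We now suppose that the free data are analytic in $(\lambda,x)$ near $\{0\}\times\Sigma$. For example, they may be $\lambda$ times any finite sum of scalar, vector and tensor harmonics. We construct an analytic family of exact solutions with these data.

\subsection{Initial value constraints}

On the slice $\eta=\eta_0$ we must solve
\begin{equation}
\begin{aligned}
 R(q)+\tfrac23\theta^2-q^{ik}q^{jl}\sigma_{ij}\sigma_{kl}-16\pi G\rho&=0,\\
 q^{jk}\nabla^{(q)}_k\sigma_{ij}-\tfrac23D_i\theta+8\pi GJ_i&=0,
\end{aligned}
\label{eq:constraints}
\end{equation}
where $q^{ij}$ is the inverse of $q_{ij}$, and $\rho$ and $J_i$ are the energy and momentum densities seen by the normal observer. The free data give $q_{ij}$ and $\theta$ completely. As unknowns we take a function $e$ and a vector field $Y_i$. We decompose the latter as
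\begin{equation}
 Y_i=D_iv+w_i+Z_i,\qquad v:=\Delta^{-1}D^jY_j,\qquad Z_i:=P_\cK Y_i,
\end{equation}
and we set
\begin{equation}
 \sigma_{\tl{ij}}:=\sigma^{TT}_{ij}+2D_{(i}(\Delta+2K)^{-1}w_{j)},\qquad
 \sigma_{ij}:=\sigma_{\tl{ij}}-\gamma_{ij}\,\frac{q^{kl}\sigma_{\tl{kl}}}{q^{kl}\gamma_{kl}} .
 \label{eq:sigmaparam}
\end{equation}
By (\ref{eq:ident}) and the decomposition of traceless tensors \cite{York}, this is the general $q$-traceless tensor with the given $TT$ part and with $D^iD^j\sigma_{\tl{ij}}=0$. The data therefore satisfy $C_0=C_i=0$.

\subsubsection{Perfect fluid case}

Here $\rho=(\bar\epsilon+\bar p)W^2-\bar p$ and $J_i=(\bar\epsilon+\bar p)W\bar u_i$, where $W^2=1+q^{ij}\bar u_i\bar u_j$. We put
\begin{equation}
 \bar\epsilon=\epsilon+e,\qquad \bar S=S+\cS,\qquad \bar u_i=a\left\{D_iv+Z_i+(1-P_\cK)\cV_i\right\}.
\end{equation}
The left-hand sides of (\ref{eq:constraints}) then define a map of $(e,Y_i)$ from $C^{0,\alpha}\times C^{0,\alpha}$ to itself. It vanishes at $\lambda=0$, $e=Y_i=0$, and its derivative there is
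\begin{equation}
 (e,Y_i)\mapsto\left(-16\pi Ge,\ \ a^{-2}w_i+\frac{2\beta}{a}(D_iv+Z_i)\right).
 \label{eq:linconstraint}
\end{equation}
This is invertible because $\beta\neq0$. By the lemma in the Appendix, the constraints have a unique small solution, which is analytic in $(\lambda,x)$.

\subsubsection{Scalar field case}
\label{sec:scalarconstraint}

Let $\varpi$ be the normal derivative of $\bar\varphi$. Then $\rho=\frac12(\varpi^2+q^{ij}D_i\bar\varphi D_j\bar\varphi)+V(\bar\varphi)$ and $J_i=-\varpi D_i\bar\varphi$. We put
\begin{equation}
 \varpi=\varphi'/a+e,\qquad \bar\varphi=\varphi+P_0\phi-\varphi'v .
\end{equation}
Since $Z_i$ does not appear in these data, we add the auxiliary term $2\beta Z_i/a$ to the momentum constraint. The derivative is then (\ref{eq:linconstraint}) with $e$ replaced by $\varphi'(e/a-V_\varphi v)$ on the right. It is invertible because $\varphi'\neq0$. The lemma gives an analytic solution of the modified constraints. It solves the true constraints if and only if
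\begin{equation}
 Z_i(\lambda)\equiv0 .
 \label{eq:taub}
\end{equation}

At each order, (\ref{eq:taub}) imposes $\dim\cK$ conditions on the free data. They are conditions of the kind familiar from linearization instability \cite{Moncrief}. They hold automatically if $\cK=0$. By uniqueness, they also hold if the free data are invariant under a group of isometries which fixes no nonzero Killing field, such as $x^i\to-x^i$ on a torus.

Condition (\ref{eq:taub}) is necessary even for a formal solution. Indeed, the initial values of a formal solution have the above form, with formal series $e$ and $Y_i$ and with $Z_i=0$, and they solve the modified constraints. A formal solution of the modified constraints is unique, because the derivative is invertible. Hence the Taylor series of the analytic function $Z_i(\lambda)$ vanishes.

\subsection{Evolution}

We use three known facts.
\begin{itemize}
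\item[(i)] In the wave gauge relative to the background metric, the Einstein equations coupled to either kind of matter reduce to a quasilinear symmetric hyperbolic system. A solution of this system solves the original equations if its initial data satisfy the constraints and the gauge condition \cite{CB}.
\item[(ii)] Suppose that such a system has a smooth solution on the product of a compact time interval and a closed manifold. Then all smooth data sufficiently close to those of this solution, in a sufficiently high Sobolev norm, have a unique smooth solution on the same set \cite{Kato}.
\item[(iii)] If the system and the initial data are analytic, this smooth solution is analytic \cite{AM}.
\end{itemize}
Under our assumptions, the reduced system is analytic. We complete the initial data by taking the lapse equal to $a$ and the shift equal to zero, and by fixing their time derivatives through the gauge condition. These data are analytic in $(\lambda,x)$, and at $\lambda=0$ they are those of the background.

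To obtain analyticity in $\lambda$, we put $\lambda=\delta\sin\psi$ and regard $\psi\in S^1$ as an additional spatial coordinate. No derivative with respect to $\psi$ occurs, so the system is symmetric hyperbolic on $\Sigma\times S^1$. Let $J\subset I$ be a compact interval with $\eta_0$ in its interior. As $\delta\to0$, the data tend to those of the background in every Sobolev norm. By (ii) and (iii), for small $\delta$ there is an analytic solution on $J\times\Sigma\times S^1$. Near $\psi=0$, $\lambda$ is an analytic coordinate. Since $J$ is arbitrary, (i) gives an analytic family of exact solutions.

Finally, we apply the construction of \S\ref{sec:kinematic} to this family. At $\eta=\eta_0$, the equation $F=0$ is already solved by $X=0$, and $r=\mathrm{id}$. The construction therefore leaves the free data unchanged. We obtain an analytic series of shear variables which solves the equations of \S\ref{sec:einstein} with the given free data. By \S\ref{sec:unique}, it is the only solution. We have thus proved the main positive result.

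\begin{result}{2}
Consider a background as in \S\ref{sec:background} and analytic free data (\ref{eq:free}). For the perfect fluid, the equations of \S\ref{sec:einstein}, together with (\ref{eq:Bn}) and (\ref{eq:mn}), have exactly one solution to all orders. For the scalar field, they have exactly one solution if (\ref{eq:taub}) holds, and none otherwise. The solution is analytic. In particular, for every compact $J\subset I$ there is $\lambda_J>0$ such that, for $|\lambda|\le\lambda_J$, the gauge invariant series converges on $J\times\Sigma$, with all its derivatives, to an exact solution of the Einstein equations.
\end{result}

By Cauchy's estimate, after decreasing $\lambda_J$ if necessary, the error made by stopping at order $n$ is at most $C_J(|\lambda|/\lambda_J)^{n+1}$, with $C_J$ independent of $n$. The existence statement also shows that the overdetermined equations (\ref{eq:E1})--(\ref{eq:E4}) are consistent at every order.

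%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Divergence of the Poisson variables}
\label{sec:divergence}

We now show that Results~1 and 2 fail for the Poisson variables. We take $K=0$, $\Sigma=\mathbb R^3/(2\pi\mathbb Z)^3$ with coordinates $(x,y,z)$, and $\cH>0$. We use the time variable
\begin{equation}
 \tau:=\int\frac{d\eta}{\cH},\qquad \partial_\tau=\cH\partial_\eta .
\end{equation}

\subsection{A family of exact solutions}
\label{sec:family}

Let $k$ be a positive integer. We start from an analytic family of exact solutions, with parameter $\mu$, which is independent of $x$ and $y$. We suppose that its first-order gauge invariant metric perturbation is the single scalar mode
\begin{equation}
 \Phi_1=\Psi_1=f(\eta)\cos kz .
 \label{eq:mode}
\end{equation}
For the matter of \S\ref{sec:background}, such a family exists for every solution $f$ of the homogeneous equation (\ref{eq:master}) with $\Delta=-k^2$. Indeed, we can apply Result~2 to the data $\Psi=\mu f\cos kz$ and $\vartheta=-3\mu a^{-1}(f'+\cH f)\cos kz$, with the other free data zero. These data are even under $x^i\to-x^i$, so (\ref{eq:taub}) holds. By uniqueness, the solution is independent of $x$ and $y$.

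On the covering space, we pull this family back by $(x,y)\mapsto\sqrt{1-\kappa}\,(x,y)$. The fields remain periodic, since they do not depend on $x$ and $y$. We obtain an analytic family of exact solutions on $\Sigma$ with two parameters $(\kappa,\mu)$. The parameter $\kappa$ changes the shape of the torus, so it is not a gauge parameter.

For each real number $s$, we then consider the one-parameter family
\begin{equation}
 \mu=\lambda,\qquad \kappa=s\lambda^2 .
 \label{eq:sfamily}
\end{equation}
It is analytic, and its first-order perturbation is still (\ref{eq:mode}). The number $s$ enters at second order, as a constant of integration in the homogeneous modes of $\chi_{ij}$ and $\Psi$.

\subsection{Poisson variables to all orders}
\label{sec:allorders}

We compute the Poisson variables to first order in $\mu$ and to all orders in $\kappa$. The first-order generator $X_1$ of the original family can be taken independent of $x$ and $y$, so it remains periodic after the rescaling. Modulo $\mu^2$, the two-parameter metric is therefore gauge equivalent to
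\begin{equation}
 a^2\left[-(1+2\mu f\cos kz)d\eta^2+(1-2\mu f\cos kz)\left\{dz^2+(1-\kappa)(dx^2+dy^2)\right\}\right].
\end{equation}
We apply $\exp(\mu\Lie_X)$ with $X=\xi\cos kz\,\partial_\eta+\zeta\sin kz\,\partial_z$, where $\xi(\eta)$ and $\zeta(\eta)$ are formal series in $\kappa$. With $U:=f-\cH\xi$, we find, modulo $\mu^2$,
\begin{equation}
\begin{aligned}
 g_{xx}=g_{yy}&=a^2(1-\kappa)(1-2\mu U\cos kz),\\
 g_{zz}&=a^2\left\{1+2\mu(k\zeta-U)\cos kz\right\},\\
 g_{\eta z}&=a^2\mu(k\xi+\zeta')\sin kz .
\end{aligned}
\label{eq:comps}
\end{equation}
The conditions on the zero modes hold, because $\theta=3\cH/a$ at $\mu=0$ and the terms linear in $\mu$ have zero mean. The remaining Poisson conditions are $\partial_z(g_{zz}-g_{xx})=0$ and $\partial_zg_{\eta z}=0$. They give $k\zeta=\kappa U$ and $k\xi=-\zeta'$. Hence
\begin{equation}
 U=f+\frac{\kappa}{k^2}\,\partial_\tau U .
 \label{eq:euler}
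\end{equation}
In this equation the small parameter multiplies the derivative. Its only formal solution is
\begin{equation}
 U=\sum_{j\ge0}\left(\frac{\kappa}{k^2}\right)^j\partial_\tau^jf .
 \label{eq:U}
\end{equation}

Suppose that (\ref{eq:U}) has a nonzero radius of convergence at some time. Then $|\partial_\tau^jf|\le C^{j+1}$ at that time, for some constant $C$. The Taylor series of $f$ in $\tau$ then defines an entire function, which coincides with the analytic function $f$ throughout $I$. We now assume that
\begin{equation}
 \text{$f$ does not extend to an entire function of $\tau$.}
 \label{eq:notentire}
\end{equation}
Then (\ref{eq:U}) has zero radius of convergence at every time. So does $(1-\kappa)^2U^2$, because a formal square root of a convergent series is convergent.

To eliminate the rigid motions, which are here translations, we consider the power spectrum of the Poisson variable $\Psi$,
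\begin{equation}
 A(\eta):=\left|\frac1{(2\pi)^3}\int_\Sigma\Psi\,e^{-ikz}\,d^3x\right|^2 .
 \label{eq:power}
\end{equation}
By \S\ref{sec:formal}, this series is strictly gauge invariant. From the trace of (\ref{eq:comps}), $\Psi=\kappa/3+\mu(1-\kappa)U\cos kz+O(\mu^2)$. Therefore, at any fixed $\eta$,
\begin{equation}
 A=\tfrac14\mu^2(1-\kappa)^2U^2+O(\mu^3)=:\mu^2\sum_{j\ge0}c_j\kappa^j+O(\mu^3),\qquad
 \limsup_{j\to\infty}|c_j|^{1/j}=\infty .
 \label{eq:cj}
\end{equation}

We must still exclude a cancellation by the terms of higher order in $\mu$. Substitute (\ref{eq:sfamily}), and let $A_j(s)$ be the coefficient of $\lambda^{2j+2}$ in $A$. A monomial $\kappa^i\mu^l$ contributes to it when $2i+l=2j+2$, and $l\ge2$. Hence $A_j(s)$ is a real polynomial of degree at most $j$, and its coefficient of $s^j$ is $c_j$.

P\'olya's inequality \cite{Polya} states that, for a real polynomial of degree $j\ge1$ with leading coefficient $c$, the set of real points where its modulus is at most $R$ has length at most $4(R/|c|)^{1/j}$. For a positive integer $L$, the set
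\begin{equation}
 \left\{s\in\mathbb R:\ |A_j(s)|\le L^j\ \text{for all }j\ge1\right\}
 \label{eq:null}
\end{equation}
thus has length at most $4L|c_j|^{-1/j}$ whenever $c_j\neq0$. By (\ref{eq:cj}), it is a null set. Every $s$ for which $A$ has a nonzero radius of convergence lies in one of these countably many sets. We have proved the following.

\begin{result}{3}
Assume (\ref{eq:notentire}). For every $\eta\in I$ and almost every $s\in\mathbb R$, the Poisson power spectrum (\ref{eq:power}) of the analytic family of exact solutions (\ref{eq:sfamily}) has zero radius of convergence in $\lambda$. For every $s$, the shear variables of the same family are analytic, and they agree with the Poisson variables through second order.
\end{result}

The last sentence follows from Result~1 and \S\ref{sec:poisson}. By Fubini's theorem, for almost every $s$ the divergence occurs at almost every time.

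\subsection{Examples}

\subsubsection{Universes with a big bang}

Suppose that $\cH$ and $\epsilon+p$ tend to infinity at a finite end point of $I$. Then $\tau$ has a finite limit there. For both kinds of matter, $(\epsilon+p)'=-(3\cH+\omega)(\epsilon+p)$. Hence two independent homogeneous solutions of (\ref{eq:master}) satisfy
\begin{equation}
 f_1\partial_\tau f_2-f_2\partial_\tau f_1\propto\cH(\epsilon+p),
\end{equation}
which is unbounded near a finite value of $\tau$. They cannot both be entire. Thus (\ref{eq:notentire}) holds for all $f$ outside a subspace of dimension at most one.

\subsubsection{The $\Lambda$CDM model}

For dust with $\Lambda>0$, the linear solutions are \cite{Heath}
\begin{equation}
 f=\frac Ha\left(C_1+C_2\int_0^a\frac{da}{(aH)^3}\right),\qquad H:=\cH/a .
\end{equation}
As $a\to\infty$, $H$ tends to a constant $H_\infty$, and $d\tau=da/(a^3H^2)$ gives $\tau_\infty-\tau\sim1/(2H_\infty^2a^2)$ with finite $\tau_\infty$. A nonzero $f$ is asymptotic to a nonzero multiple of $a^{-1}$ or of $a^{-3}$, that is, of $(\tau_\infty-\tau)^{1/2}$ or of $(\tau_\infty-\tau)^{3/2}$. An entire function vanishes to an integer order. Hence (\ref{eq:notentire}) holds for every nonzero mode, including the growing mode $C_1=0$.

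Dust is not covered by Result~2. However, \S\ref{sec:allorders} uses only the metric, and the required family can be written down. Let $\mathfrak a(t,E)$ be the expanding solution of $(\partial_t\mathfrak a)^2=E+2m_0/\mathfrak a+\Lambda\mathfrak a^2/3$ with $\mathfrak a(0,E)=0$, where $m_0>0$. Among the plane symmetric dust solutions \cite{Ellis} is
\begin{equation}
\begin{gathered}
 ds^2=-dt^2+R^2(dx^2+dy^2)+\left(\frac{\partial_zR}{\mu k\sin kz}\right)^2dz^2,\\
 R=(1+\mu\cos kz)\,\mathfrak a(t,E),\qquad E=\left(\frac{\mu k\sin kz}{1+\mu\cos kz}\right)^2 .
\end{gathered}
\end{equation}
The function $R$ is analytic in $t>0$, $\mu$ and $\cos kz$, and it is independent of $z$ at $\mu=0$. Hence the metric is analytic. With $a=\mathfrak a(t,0)$, we have, to first order,
\begin{equation}
 \sqrt{g_{xx}}=a(1+\mu\cos kz),\qquad \sqrt{g_{zz}}=a-2\mu k^2\,\partial_E\mathfrak a\,\cos kz,\qquad
 \partial_E\mathfrak a=\frac{aH}2\int_0^a\frac{da}{(aH)^3}.
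\end{equation}
This is the growing scalar mode in the comoving synchronous gauge, so Result~3 applies.

\subsubsection{General initial data}

For the perfect fluid, the divergence is not confined to symmetric solutions. Fix $\eta$. Let $\mathsf d_*(\lambda)$ be the free data of a family (\ref{eq:sfamily}) for which $A(\eta)$ diverges; they are analytic by Result~1. Let $\mathsf d(\lambda)$ be any analytic free data on the same background. The proof of Result~2 applies unchanged to the two-parameter data $\mathsf d(\lambda)+\mathsf d_*(\mu)$. It gives a series $A(\lambda,\mu)$ such that $A(0,\mu)$ diverges. The coefficient of $\lambda^j$ in $A(\lambda,u\lambda)$ is a polynomial in $u$ of degree at most $j$, and its coefficient of $u^j$ is that of $\mu^j$ in $A(0,\mu)$. By the argument used for (\ref{eq:null}), the Poisson series for the data $\mathsf d(\lambda)+\mathsf d_*(u\lambda)$ diverges for almost every $u$. In particular, it diverges for arbitrarily small $u$.

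%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussions}
\label{sec:summary}

We have shown that, on compact spatial sections, the equations of KN2007 are the first two orders of a convergent gauge invariant perturbation theory. This theory contains all mode couplings and all zero modes. At each order, the nonzero modes obey the equations of the linear theory with known sources. We have also shown that the Poisson variables, which are the usual continuation of KN2007, do not give a convergent theory in general.

The difference lies in the replacement (\ref{eq:poisson}). The shear condition concerns a single slice, and time is only a parameter in the elliptic problem of \S\ref{sec:kinematic}. The Poisson condition involves the shift, which relates neighboring slices. In (\ref{eq:U}), each further power of $\kappa$ accordingly costs one more time derivative. The divergence is a property of the variables, since the spacetimes themselves are analytic in $\lambda$. It does not invalidate any calculation at a fixed order.

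We now compare with earlier works. The formal construction of \S\ref{sec:formal} is not new in substance \cite{KN2014,DT,BFHPR,FL}. Dittrich and Tambornino \cite{DT} already kept the homogeneous modes on the torus, in a canonical formulation. Brunetti et al.\ \cite{BFHPR} use coordinates based on the inflaton, and their quantum theory needs only the Taylor coefficients of the observables. Gong et al.\ \cite{Gong} list the Poisson conditions, under the name of the zero-shear gauge, among those which define gauge invariant variables to all orders. Result~3 shows that the series so defined need not have a sum. Kopeikin and Petrov \cite{KP} conjectured convergence for a different post-Friedmannian expansion, which we have not examined. The divergence studied by Pajer and van der Woude \cite{Pajer} in Newtonian collapse is a different effect, since there the radius of convergence in real space is finite and nonzero.

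Our slicing condition is a nonlinear version of Bardeen's minimal shear condition \cite{Bardeen}. Bertschinger \cite{Bertschinger} noted that the Poisson gauge has this slicing in the linear theory. Giblin et al.\ \cite{Giblin} used a minimal shear condition as a nonlinear substitute for the Newtonian gauge in numerical relativity. The analytic dependence on $\lambda$ in the wave gauge is a consequence of the known facts (i)--(iii). What we have added is the proof that this analyticity passes to gauge invariant variables which extend the Bardeen potentials, the equations and free data for these variables, and the proof that it does not pass to the Poisson variables.

Some limitations should be stated. We have assumed compact spatial sections, the conditions (\ref{eq:assume}) and analytic data, and Result~2 requires $c_s^2>0$. We have no numerical lower bound on $\lambda_J$, which may shrink as $J$ approaches an end of $I$. Result~3 is proved on the torus and for almost every $s$; it does not decide a given value such as $s=0$. Its proof uses the homogeneous tensor mode. This mode lies in the kernel of $\Delta$ and is discarded in KN2007. However, no gauge transformation removes it, and it is driven by the mean of $\Gamma_{\tl{ij}}$ through (\ref{eq:tensor}). It remains open whether the Poisson series diverges also for $K\neq0$ or on noncompact sections, and whether it can be resummed.

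%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{An analytic implicit function theorem}

Here we prove the lemma used in \S\ref{sec:kinematic} and \S\ref{sec:convergence}. The idea of obtaining spatial analyticity from auxiliary parameters is due to Angenent \cite{Angenent}.

\begin{quote}
\textbf{Lemma.} \itshape
Let $X$ be a finite collection of tensor fields on $\Sigma$, and let $t\in\mathbb R^l$. Let $F(t,X)$ be a map between products of H\"older spaces, with $0<\alpha<1$, defined near $(t_0,0)$. Suppose that it is a finite composition of two kinds of maps:
\begin{itemize}
\item[(a)] the bounded operators $D_i$, $P_0$, $P_1$, $P_\cK$, $\Delta^{-1}$ and $(\Delta+2K)^{-1}$;
\item[(b)] pointwise maps which are jointly analytic in $t$, in $x\in\Sigma$ and in the values of the fields.
\end{itemize}
If $F(t_0,0)=0$ and $\partial_XF(t_0,0)$ is invertible, then for $t$ near $t_0$ the equation $F=0$ has a unique small solution, and this solution is analytic in $(t,x)$.
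\end{quote}

By Cauchy's estimates and the compactness of $\Sigma$, the Taylor coefficients of a map of type (b) grow at most geometrically in any H\"older norm. Since multiplication is bounded in these norms, such a map is analytic between Banach spaces. Hence $F$ is analytic. The analytic implicit function theorem \cite{PT} gives a unique small solution $X(t)$, which depends analytically on $t$.

To prove joint analyticity in $(t,x)$, we choose analytic vector fields $V_1,\dots,V_N$ which span every tangent space of $\Sigma$. The gradients of finitely many eigenfunctions of $\Delta$ will do. Let $h_y$ be the time-one flow of $\sum_Ay_AV_A$, and put
\begin{equation}
 \tilde F(y,t,X):=h_y^*\,F\left(t,(h_y^{-1})^*X\right).
\end{equation}
This map is built in the same way as $F$, but from the metric $h_y^*\gamma$ and the pulled-back pointwise maps. These pointwise maps and the covariant derivative of $h_y^*\gamma$ depend analytically on $y$. So do the projectors, whose integral kernels are finite sums of products of analytic fields. If $L$ is $\Delta$ or $\Delta+2K$, and $P$ is the projector onto its kernel, the Green operator is $(L+P)^{-1}-P$. It too is therefore analytic in $y$.

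Thus $\tilde F$ is analytic, and $\tilde F=0$ has a unique small solution which is analytic in $(y,t)$. By uniqueness, this solution is $h_y^*X(t)$. Evaluating it at a point $x_0$, we see that $(h_y^*X(t))(x_0)$ is analytic in $(y,t)$. The differential of $h_y$ at $x_0$ is invertible and analytic in $y$, and $y\mapsto h_y(x_0)$ is an analytic submersion at $y=0$. Hence $X$ is analytic in $(t,x)$ near $(t_0,x_0)$. Since $x_0$ is arbitrary and $\Sigma$ is compact, the lemma follows.

\end{document}
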